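\documentclass[11pt]{amsart}
\usepackage{amssymb, amsthm, amsmath}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{nrmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\n}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\epsilon}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\OS}{\mathcal{OS}}
\newcommand{\Ex}{\mathcal{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\spn}{span}

\title{Exactness and omitting types: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Goldbring and Sinclair that $1$-exactness, for operator spaces or for operator systems, is not uniformly definable by a sequence of types. Given countably many types omitted by all matricial operator systems, we construct a $4$-dimensional operator system that omits them all and is not $1$-exact. The construction uses a count of closed walks in a tree, compactness, and Smith's lemma. We then use the same construction to show that, for $n\geq 3$, the $1$-exact $n$-dimensional operator spaces form a $\Pi^0_3$-complete set in the weak topology.
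\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Several approximation properties of C$^*$-algebras, nuclearity among them, can be expressed in continuous logic by the omission of types \cite{FHL}. A class of structures is called \emph{uniformly definable by a sequence of types} if there are nonnegative formulae $\phi_{m,j}(\vec x_m)$, with a modulus of uniform continuity depending only on $m$, such that the members of the class are exactly the structures $E$ satisfying
\[
\Big(\sup_{\vec x_m}\inf_j\phi_{m,j}(\vec x_m)\Big)^E=0\qquad\text{for all }m.
\]
Membership is then equivalent to omitting the countably many types $\{\phi_{m,j}(\vec x_m)\geq 1/q : j\in\n\}$, indexed by $m$ and $q$.

Goldbring and Sinclair proved that neither the $1$-exact operator spaces nor the $1$-exact operator systems form such a class \cite[Theorem 3.2 and Remark 3.3]{GS}; see also \cite[Proposition 4.13]{Sin}. Theirs is the only earlier proof that we know of, and it has two parts. The first uses a Polish space of codes and Sierpi\'nski's theorem on open maps to show that definability would make the $1$-exact $n$-dimensional spaces a weakly $G_\delta$ set. The second excludes this by Baire category, operator space duality, and the work of Junge and Pisier \cite{JP}, which rests on their Grothendieck-type theorem for exact operator spaces.

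In this paper, we replace both parts by one direct construction. If a finite-dimensional operator system omits a type, then by compactness the omission is visible in finitely many matrix levels. We may therefore handle the types one at a time, each time adding a direct summand that leaves the levels already used unchanged. We choose the summands so that they increase some norm at a higher level by a fixed factor. Smith's lemma then shows that the limit is not $1$-exact. The argument treats spaces and systems together, and it makes no use of the uniformity of the types. Smith's lemma is the only theorem of operator space theory that it quotes.

The ingredients have precedents. Direct sums of tuples of matrices, told apart by tensoring with their complex conjugates, occur in the property (T) argument included in \cite{JP}, which is credited there to work of Voiculescu and a suggestion of Wassermann. Suitable tuples of unitaries are usually obtained from property (T), expanders, or random matrices. We need only contractions, and these can be had by compressing permutation matrices to a subspace of small codimension. The use of finite quotients of free groups to obstruct exactness is due to Wassermann \cite{W}. Our Proposition \ref{small} is a variant of Pisier's quantitative form of that argument \cite[Theorems 7 and 8]{P}, where an error of small trace norm is also discarded and where the constant $n/(2\sqrt{n-1})$ already appears.

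Section \ref{prelim} constructs the summands and Section \ref{mainsec} proves the theorem. Section \ref{borel}, which is not needed for that proof, answers a question from \cite{GS} on the Borel complexity of exactness. We assume the basic definitions concerning operator spaces and systems, as in \cite{Paulsen}. Our model-theoretic conventions are recalled in an appendix.

\section{Small tuples and their operator systems}\label{prelim}

For a finite-dimensional operator space $E$, let $\ex(E)$ be the infimum of $\|\phi\|_{\cb}\|\phi^{-1}\|_{\cb}$ over all $N$ and all linear injections $\phi:E\to M_N$, the inverse being defined on $\phi(E)$. An operator space is \emph{$1$-exact} if $\ex(E)=1$ for each of its nonzero finite-dimensional subspaces $E$. An operator system is $1$-exact precisely when its underlying operator space is (see \cite[Proposition 5.5]{KPTT} for the agreement with the tensorial definition). In particular, \emph{matricial} operator systems, that is, subsystems of matrix algebras, are $1$-exact.

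\begin{fact}[Smith \cite{Smith}]\label{smith}
Every linear map $\phi:E\to M_N$ on an operator space satisfies $\|\phi\|_{\cb}=\|\phi\|_N$, where $\|\phi\|_N:=\|\mathrm{id}_{M_N}\otimes\phi\|$.
\end{fact}

(The reason is that every vector in $\C^q\otimes\C^N$ lies in $K\otimes \C^N$ for some subspace $K$ of dimension at most $N$.)

Throughout, fix an integer $n\geq 3$ and a real number $c$ with
\[
\rho:=2\sqrt{n-1}<c<n.
\]
The values $n=3$ and $c=2.9$ suffice for the theorem of Goldbring and Sinclair. A \emph{tuple} is an $n$-tuple of operators on one Hilbert space. For tuples $a$ and $y$ we write
\[
\|a\|:=\max_i\|a_i\|,\qquad a\cdot y:=\sum_{i=1}^n a_i\otimes y_i,
\]
so that $\|a\cdot y\|\leq n\|a\|\|y\|$. Direct sums of tuples are taken coordinatewise. On matrices, a bar denotes entrywise complex conjugation and $\tr$ denotes the normalized trace.

\begin{df}
A tuple $y$ of self-adjoint contractions is \emph{$k$-small} if $\|a\cdot y\|\leq c\|a\|$ for all $a\in (M_k)^n$.
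\end{df}

A $k$-small tuple is $j$-small for $j\leq k$, and any direct sum of $k$-small tuples is $k$-small. We want $k$-small tuples of matrices that are large when paired with their own conjugates. We start from two classical observations, namely residual finiteness and Kesten's bound \cite{Kes} for closed walks in a tree.

\begin{lemma}\label{walks}
For every $r\geq 1$, there are $d\geq 1$ and self-adjoint unitaries $u_1,\dots,u_n\in M_d$ such that
\[
\sum_{i_1,\dots,i_{2r}}|\tr(u_{i_1}\cdots u_{i_{2r}})|\leq \rho^{2r}.
\]
\end{lemma}

\begin{proof}
Let $\Lambda:=\langle g_1,\dots,g_n\mid g_i^2=e\rangle$, and let $B\subseteq\Lambda$ be the set of elements $w$ of word length $|w|\leq 2r$. Define an involution $\sigma_i$ of $B$ by $\sigma_i(w):=g_iw$ if $g_iw\in B$, and $\sigma_i(w):=w$ otherwise. Let $G$ be the finite group generated by the $\sigma_i$, and let $u_i$ be left translation by $\sigma_i$ on $\ell^2(G)$. The homomorphism $g_i\mapsto\sigma_i$ takes each $w\in B$ to a permutation sending $e$ to $w$, so its kernel meets $B$ only in $e$. Hence the sum in the statement is the number of sequences $(i_1,\dots,i_{2r})$ with $g_{i_1}\cdots g_{i_{2r}}=e$.

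Put $f(w):=(n-1)^{-|w|/2}$. Then $\sum_i f(g_iw)\leq\rho f(w)$ for all $w\in\Lambda$. Indeed, for $w\neq e$, one of the words $g_iw$ is shorter than $w$ and $n-1$ are longer, which gives equality; for $w=e$, we have $n/\sqrt{n-1}\leq\rho$. Iterating gives $\sum f(g_{i_1}\cdots g_{i_{2r}})\leq\rho^{2r}$, and each sequence being counted contributes $1$ to this sum of positive terms.
\end{proof}

\begin{prop}\label{small}
For every $k\geq 1$ and $\e>0$, there is a $k$-small tuple $y$ of matrices with $\|\bar y\cdot y\|\geq n-\e$.
\end{prop}

\begin{proof}
Fix $c_0\in(\rho,c)$. Choose a finite $\frac{c-c_0}{n}$-net in the unit ball of $(M_k)^n$, and let $b\in (M_D)^n$ be the direct sum of its members. Then $\|b\|\leq 1$, and a tuple $y$ of self-adjoint contractions is $k$-small as soon as $\|b\cdot y\|\leq c_0$.

Take $u$ as in Lemma \ref{walks}, for an $r$ to be chosen, and let $T:=b\cdot u$, acting on $\C^D\otimes\C^d$. Every word in the $b_i$ and $b_i^*$ has trace of modulus at most $1$, so expanding the product gives $\tr((T^*T)^r)\leq\rho^{2r}$. Thus the span $V$ of the eigenvectors of $T^*T$ with eigenvalue greater than $c_0^2$ satisfies
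\[
\dim V\leq Dd\,(\rho/c_0)^{2r}.
\]
Each vector in a basis of $V$ has $D$ components in $\C^d$. Let $p\in M_d$ be the projection onto the orthogonal complement of all these components. The range of $1\otimes p$ is orthogonal to $V$, so
\[
\|T(1\otimes p)\|\leq c_0,\qquad\text{while}\qquad \delta:=\tr(1-p)\leq D^2(\rho/c_0)^{2r}.
\]
Set $y_i:=pu_ip$. Since $b\cdot y=(1\otimes p)T(1\otimes p)$, the tuple $y$ is $k$-small. Evaluating $\bar y\cdot y$ in the state given by the unit vector $d^{-1/2}\sum_j e_j\otimes e_j$, we get
\[
\|\bar y\cdot y\|\geq\sum_i\tr(y_i^2)=\sum_i\big(\tr(p)-\tr(pu_i(1-p)u_i)\big)\geq n(1-2\delta).
\]
As $D$ does not depend on $r$, we have $2n\delta\leq\e$ for large $r$.
\end{proof}

Next we attach an operator system to each tuple. Let $t_1,\dots,t_n$ be the coordinate functions on the $2n$-point set $\{\pm ce_1,\dots,\pm ce_n\}\subseteq\mathbb R^n$, viewed as diagonal matrices. For a tuple $x$ of self-adjoint contractions, possibly on the zero Hilbert space, set
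\[
E(x):=\spn\{1,\ t_1\oplus x_1,\ \dots,\ t_n\oplus x_n\}.
\]
The listed elements are linearly independent, and we use them to identify all of the $E(x)$ with a single unital $*$-vector space of dimension $n+1$. An element of $M_k(E(x))$ is then a pair $(a_0,a)\in M_k\times (M_k)^n$ of coefficients, and
\begin{equation}\label{norm}
\|(a_0,a)\|_{E(x)}=\max\Big\{\max_{i,\pm}\|a_0\pm ca_i\|,\ \|a_0\otimes 1+a\cdot x\|\Big\}.
\end{equation}

We say that two operator systems $E$ and $F$ on the same unital $*$-vector space \emph{agree up to level $k$} if $M_j(E)$ and $M_j(F)$ have the same norm and the same positive cone for all $j\leq k$. The next proof uses a standard rescaling, as in \cite[Lemma 8.1]{Paulsen}.

\begin{lemma}\label{agree}
If $y$ is $2k$-small, then $E(x)$ and $E(x\oplus y)$ agree up to level $k$.
\end{lemma}

\begin{proof}
Since $\|z\|\leq 1$ if and only if $\left(\begin{smallmatrix}1&z\\ z^*&1\end{smallmatrix}\right)\geq0$, it is enough to compare the cones at levels $j\leq 2k$. Positivity in $M_j(E(x\oplus y))$ clearly implies positivity in $M_j(E(x))$. Conversely, let $(a_0,a)$ be positive in $M_j(E(x))$. Then $a_0\pm ca_i\geq 0$ for all $i$. For $\eta>0$, put $h:=(a_0+\eta)^{-1/2}$. Each $ha_ih$ is self-adjoint of norm at most $1/c$, so smallness gives $1+\sum_i ha_ih\otimes y_i\geq 0$. Multiplying on both sides by $h^{-1}\otimes 1$ and letting $\eta\to0$, we obtain $a_0\otimes 1+a\cdot y\geq0$, as required.
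\end{proof}

\section{The main result}\label{mainsec}

In this section, types may be taken either in the language of operator systems or in that of operator spaces (see Appendix \ref{lang}). In the second case, an operator system is regarded as an operator space.

\begin{lemma}\label{compact}
If a finite-dimensional operator system $E$ omits a type $\Gamma$, then there is $k$ such that every operator system agreeing with $E$ up to level $k$ omits $\Gamma$.
\end{lemma}

\begin{proof}
In $E$, the variables of $\Gamma$ range over a compact set. The conditions in $\Gamma$ define closed subsets of it with empty intersection, so some finite $\Gamma_0\subseteq\Gamma$ is not realized in $E$. Let $k$ bound the matrix levels mentioned in $\Gamma_0$. An operator system agreeing with $E$ up to level $k$ interprets all sorts and symbols occurring in $\Gamma_0$ as $E$ does, so it does not realize $\Gamma_0$ either.
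\end{proof}

\begin{thm}\label{main}
Let $\Gamma_1,\Gamma_2,\dots$ be types that are omitted by every matricial operator system. Then they are all omitted by some $(n+1)$-dimensional operator system $E$ with $\ex(E)\geq n/c>1$.
\end{thm}

\begin{proof}
We recursively choose integers $k_1<k_2<\cdots$ and tuples of matrices $y^1,y^2,\dots$. At stage $m$, the operator system
\[
E_m:=E(y^1\oplus\cdots\oplus y^{m-1})
\]
is matricial, so it omits $\Gamma_m$. Take $k_m$ as in Lemma \ref{compact} for $E_m$ and $\Gamma_m$, and larger than both $k_l$ and the size of the matrices in $y^l$ for every $l<m$. By Proposition \ref{small}, choose a $2k_m$-small tuple $y^m$ with $\|\bar y^m\cdot y^m\|\geq n-1/m$.

Set $E:=E(\bigoplus_m y^m)$. The tail $\bigoplus_{l\geq m}y^l$ is $2k_m$-small, so $E$ agrees with $E_m$ up to level $k_m$ by Lemma \ref{agree}. Hence $E$ omits every $\Gamma_m$.

To estimate $\ex(E)$, consider $z_m:=(0,\bar y^m)$. For $l<m$, conjugating and flipping the tensor factors gives $\|\bar y^m\cdot y^l\|=\|\bar y^l\cdot y^m\|$, which is at most $c$ because $y^m$ is $k_m$-small. By \eqref{norm},
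\[
\|z_m\|_{E_m}\leq c\qquad\text{and}\qquad \|z_m\|_E\geq n-1/m.
\]
Let $\phi:E\to M_N$ be a linear injection, and take any $m$ with $k_m\geq N$. By Fact \ref{smith}, the map $\phi$ has the same completely bounded norm on $E_m$ as on $E$. Therefore
\begin{equation}\label{lower}
\|z_m\|_E\leq\|\phi^{-1}\|_{\cb}\,\|(\mathrm{id}\otimes\phi)(z_m)\|\leq\|\phi^{-1}\|_{\cb}\|\phi\|_{\cb}\,\|z_m\|_{E_m}.
\end{equation}
Letting $m\to\infty$ gives $\|\phi^{-1}\|_{\cb}\|\phi\|_{\cb}\geq n/c$.
\end{proof}

\begin{cor}[Goldbring--Sinclair]\label{GSthm}
Neither the class of $1$-exact operator spaces nor the class of $1$-exact operator systems is uniformly definable by a sequence of types in the corresponding language.
\end{cor}

\begin{proof}
Matricial operator systems are $1$-exact, so they would omit the countably many defining types. The operator system given by Theorem \ref{main} would then belong to the class, although it is not $1$-exact.
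\end{proof}

\begin{nrmk}
Since $n/\rho\to\infty$, the same proof applies, for any fixed $\lambda\geq1$, to the class of operator spaces or systems whose finite-dimensional subspaces all satisfy $\ex(E)\leq\lambda$.
\end{nrmk}

\section{The Borel complexity of exactness}\label{borel}

Let $\OS_n$ be the space of $n$-dimensional operator spaces up to complete isometry, and let $\Ex_n$ be its subset of $1$-exact spaces. In the \emph{weak topology}, $E_i\to E$ means that $\inf_\phi\|\phi\|_k\|\phi^{-1}\|_k\to1$ for each $k$, where $\phi$ ranges over the linear bijections $E_i\to E$. For operator systems one uses unital bijections.

Goldbring and Sinclair observed that the $1$-exact objects form a weakly $\Pi^0_3$ set in either category \cite[Lemma 2.5 and Remark 2.7]{GS}, and asked whether $\Ex_n$ is $\Pi^0_3$-complete \cite[Question 2.6]{GS}. Putting weights on our summands gives the matching lower bound.

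\begin{thm}\label{complete}
For every $n\geq3$, the set $\Ex_n$ is weakly $\Pi^0_3$-complete, as is the set of $1$-exact operator systems of dimension $n+1$. In particular, neither set is weakly $G_\delta$.
\end{thm}

\begin{proof}
Choose $(k_m)$ and $(y^m)$ as in the proof of Theorem \ref{main}, disregarding the types. For $s\in[0,1]^{\n}$, let $X_s:=E(\bigoplus_m s_my^m)$, and let $Y_s$ be its $n$-dimensional subspace given by $a_0=0$. For $z=(a_0,a)$ at any matrix level, \eqref{norm} gives $c\|a\|\leq\|z\|_{X_s}$, and hence
\begin{equation}\label{lip}
\big|\,\|z\|_{X_s}-\|z\|_{X_{s'}}\big|\leq n\|s-s'\|_\infty\|a\|\leq\tfrac nc\,\|s-s'\|_\infty\|z\|_{X_s}.
\end{equation}
By Lemma \ref{agree}, the norms of $X_s$ up to level $k_m$ depend only on $s_1,\dots,s_{m-1}$. Together with \eqref{lip}, this shows that $s\mapsto X_s$ and $s\mapsto Y_s$ are continuous from the product topology to the weak topology.

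We claim that each of $X_s$ and $Y_s$ is $1$-exact if and only if $\theta:=\limsup_m s_m$ is at most $c/n$. The matrix $z_m$ has entries in $Y_s$ and norm at least $s_m(n-1/m)$. Its norm is at most $c$ once the summands of index $l\geq m$ are deleted. The argument for \eqref{lower} thus gives
\[
\ex(X_s)\geq\ex(Y_s)\geq\theta n/c.
\]
Conversely, if $\theta\leq c/n$, then $s$ is a uniform limit of sequences $s'$ with $s'_m\leq c/n$ for all large $m$. For such an $s'$, a tail of $\bigoplus_m s'_my^m$ has norm at most $c/n$, so it is $k$-small for every $k$. By Lemma \ref{agree}, $X_{s'}$ is completely isometric to a matricial system. Now \eqref{lip} shows that $X_s$, and hence $Y_s$, is $1$-exact. This proves the claim.

Finally, the set $\{\alpha\in\n^\n:\alpha(m)\to\infty\}$ is $\Pi^0_3$-complete \cite[Section 23.A]{Kec}. By the claim, setting $s_m:=\frac cn+(1-\frac cn)2^{-\alpha(m)}$ reduces it continuously to each of the two sets in the statement.
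\end{proof}

For operator systems, the failure to be $G_\delta$ was obtained in \cite{GS} from dimension $5$ on, whereas Theorem \ref{complete} starts in dimension $4$. Our method stops there, since $\rho=n$ when $n=2$. On the other hand, Scherer \cite{Sch} has recently found a $3$-dimensional operator system that is not $1$-exact.

\begin{question}
Is the set of $1$-exact $3$-dimensional operator systems weakly $\Pi^0_3$-complete?
\end{question}

\appendix

\section{Languages and types}\label{lang}

We use the same languages as \cite{GS}, namely those of \cite[Appendix B]{KEP}. Only two of their features enter the proof of Lemma \ref{compact}.

First, every variable ranges over a closed bounded subset of a space of matrices of fixed size, with entries either in the scalars or in the operator space $E$. These domains are compact when $E$ is finite-dimensional.

Second, each sort or symbol involves only finitely many matrix sizes. Its interpretation is determined by the linear and matrix operations and the norms at those sizes, together with the unit, involution and positive cones in the case of operator systems. Rectangular matrices are normed as corners of square ones.

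A formula contains finitely many symbols and defines a continuous function of its free variables. A \emph{type} is a set of closed conditions, such as $\phi(\vec x)\geq\e$, in a fixed tuple of variables $\vec x$. A structure \emph{omits} the type if no value of $\vec x$ satisfies all of these conditions. Allowing definable predicates changes nothing, because a closed condition on a uniform limit of formulae is equivalent to countably many closed conditions on formulae.

\begin{thebibliography}{99}

\bibitem{FHL} I. Farah, B. Hart, M. Lupini, L. Robert, A. Tikuisis, A. Vignati, and W. Winter, \emph{Model theory of C$^*$-algebras}, Mem. Amer. Math. Soc. \textbf{271} (2021), no. 1324.

\bibitem{KEP} I. Goldbring and T. Sinclair, \emph{On Kirchberg's embedding problem}, J. Funct. Anal. \textbf{269} (2015), 155--198.

\bibitem{GS} I. Goldbring and T. Sinclair, \emph{Omitting types in operator systems}, arXiv:1501.06395.

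\bibitem{JP} M. Junge and G. Pisier, \emph{Bilinear forms on exact operator spaces and $B(H)\otimes B(H)$}, Geom. Funct. Anal. \textbf{5} (1995), 329--363.

\bibitem{KPTT} A. Kavruk, V. Paulsen, I. Todorov, and M. Tomforde, \emph{Quotients, exactness, and nuclearity in the operator system category}, Adv. Math. \textbf{235} (2013), 321--360.

\bibitem{Kec} A. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem{Kes} H. Kesten, \emph{Symmetric random walks on groups}, Trans. Amer. Math. Soc. \textbf{92} (1959), 336--354.

\bibitem{Paulsen} V. Paulsen, \emph{Completely bounded maps and operator algebras}, Cambridge University Press, 2002.

\bibitem{P} G. Pisier, \emph{Exact operator spaces}, Ast\'erisque \textbf{232} (1995), 159--186; arXiv:math/9308204.

\bibitem{Sch} M. Scherer, \emph{A three-dimensional operator system without the Smith--Ward property}, arXiv:2607.04274.

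\bibitem{Sin} T. Sinclair, \emph{Model theory of operator systems and C$^*$-algebras}, arXiv:2210.03862.

\bibitem{Smith} R. R. Smith, \emph{Completely bounded maps between C$^*$-algebras}, J. London Math. Soc. (2) \textbf{27} (1983), 157--166.

\bibitem{W} S. Wassermann, \emph{On tensor products of certain group C$^*$-algebras}, J. Funct. Anal. \textbf{23} (1976), 239--254.

\end{thebibliography}

\end{document}
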